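\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Contact characterizing slopes via the linking matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that passes from smooth to
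contact characterizing slopes. For a fixed non-zero rational contact surgery
coefficient, we show that any one of the contact surgeries along a Legendrian knot
in the standard contact $3$-sphere determines its Thurston--Bennequin invariant, and
that all of them together determine its rotation number up to sign. The first
invariant is recovered from the determinant of a linking matrix, and the second from
its adjugate. All surgery coefficients are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_s(K)$ for the oriented manifold given by $s$-surgery along a knot
$K\subset S^3$. The rational number $s$ is a \emph{(smooth) characterizing slope} for
$K$ if, up to isotopy, $K$ is the only knot $K'$ for which $S^3_s(K')$ is
orientation-preservingly homeomorphic to $S^3_s(K)$. For instance, the unknot
\cite{KMOS}, the two trefoils and the figure eight knot \cite{OS} are characterized
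by each rational slope.

Now let $L$ be a Legendrian knot in $(S^3,\xi_{st})$, and let $\frac pq\neq0$, where
$p$ and $q$ are coprime and $q>0$. A contact $\frac pq$-surgery along $L$ replaces a
standard neighborhood of $L$ by a tight solid torus, with smooth surgery slope
$\frac pq+tb(L)$. There are finitely many choices of tight structure, and
$L(\frac pq)$ denotes the collection of contact manifolds that they produce.
Following \cite{CEK}, two collections are \emph{contactomorphic} if their members can
be matched bijectively by contactomorphisms. The number $\frac pq$ is a
\emph{(contact) characterizing slope} for $L$ if, up to Legendrian isotopy, $L$ is
the only Legendrian knot $L'$ with $L'(\frac pq)$ contactomorphic to $L(\frac pq)$.
Surgery does not see the orientation of a knot. So isotopies are unoriented, and when
an orientation is needed we choose one with $rot\geq0$.

Etnyre \cite{Et} found Legendrian knots for which $+1$ is not characterizing. Casals,
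Etnyre and Kegel \cite{CEK} did the same for $-1$, and they showed that various slopes
characterize Legendrian unknots, trefoils and figure eight knots. Li and Zhang then
obtained the following general result.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{thm:main}
Let $L$ and $L'$ be Legendrian knots in $(S^3,\xi_{st})$, and let $\frac pq$ be a
non-zero rational number such that $\frac pq+tb(L)$ is a smooth characterizing slope
for the knot type of $L$. If $L(\frac pq)$ and $L'(\frac pq)$ are contactomorphic,
then $L$ and $L'$ are smoothly isotopic, $tb(L)=tb(L')$ and $rot(L)=rot(L')$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We deduce
Theorem~\ref{thm:main} from a statement that makes no assumption on the knot types
and requires no bijection.

\begin{theorem}\label{thm:classical}
Let $L$ and $L'$ be Legendrian knots in $(S^3,\xi_{st})$, and let $\frac pq\neq0$.
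\begin{enumerate}
\item If some member of $L(\frac pq)$ is contactomorphic to some member of
$L'(\frac pq)$, then $tb(L)=tb(L')$.
\item If every member of each collection is contactomorphic to a member of the other,
then also $rot(L)=rot(L')$.
\end{enumerate}
\end{theorem}

Most of the proof in \cite{LZ} is devoted to showing that the two smooth slopes cannot
be non-zero and opposite. It computes $d_3$-invariants in eight cases, and combines
the results with Heegaard Floer correction terms and the two squares theorem. We avoid
all of this by looking at the sign of a determinant. In the standard
$(\pm1)$-surgery diagram of a contact $\frac pq$-surgery, the determinant of the
linking matrix is a non-constant affine function of $tb(L)$. Its absolute value is
given by the first homology. Its sign is given by the residue of $\chi+\sigma$ modulo
$4$ for an almost complex $4$-manifold bounded by the contact manifold.

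The closest earlier result besides \cite{LZ} is due to Gompf. As recalled in
\cite[Section 2.1]{CEK}, the case $\frac pq=-1$ of Theorem~\ref{thm:classical} is
contained in \cite[Corollary 4.6]{Go}. The method of comparing almost complex
$4$-manifolds by capping them off also comes from \cite[Section 4]{Go}. The residue of
$\chi+\sigma$ is a known invariant: it underlies the mod $2$ grading of contact classes
in Floer theory (see \cite{LPS}), and a related mod $8$ congruence for surgery diagrams
appears in \cite{KSV}. For the rotation number we keep two ideas of \cite{LZ}, namely
the use of the $d_3$-invariant and the Euler class, and the symmetry that reverses all
stabilizations. What we add is Lemma~\ref{lem:det}, which lets us use these invariants
for every slope without evaluating them on any particular diagram.

As in \cite{LZ}, Theorem~\ref{thm:main} has the following consequence.

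\begin{corollary}[{\cite[Corollaries 1.2 and 1.3]{LZ}}]\label{cor:char}
Suppose that $L$ is determined by its knot type, $tb(L)$ and $rot(L)$. If
$\frac pq\neq0$ and $\frac pq+tb(L)$ characterizes the knot type, then $\frac pq$
characterizes $L$. In particular, Legendrian unknots, trefoils and figure eight knots
are characterized by every non-zero rational slope.
\end{corollary}

One common member does not suffice in part (2) of Theorem~\ref{thm:classical}.

\begin{example}
Let $U$ be the Legendrian unknot with $tb=-1$, and let $S_\pm$ denote the two
stabilizations. The knots $L=S_+S_-(U)$ and $L'=S_+^2(U)$ have rotation numbers $0$
and $2$. Nevertheless, contact $(-1)$-surgery along $S_+(L)=S_-(L')$ belongs to both
$L(-2)$ and $L'(-2)$.
\end{example}

\section{Preliminaries}

\subsection{Almost complex 4-manifolds}
Let $\xi$ be an oriented plane field on a closed oriented $3$-manifold $M$. A compact
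almost complex $4$-manifold $(Z,J)$ \emph{has boundary} $(M,\xi)$ if $\partial Z=M$
and $TM\cap J(TM)=\xi$, both with their orientations. We write $\chi$ for the Euler
characteristic and $\sigma$ for the signature. Contact structures are positive and
cooriented, but contactomorphisms are allowed to reverse the coorientation.

\begin{theorem}[{\cite[Section 4]{Go}}]\label{thm:cap}
Every closed oriented $3$-manifold with an oriented plane field is the boundary of a
compact almost complex $4$-manifold.
\end{theorem}

The next lemma is well known, and we include its proof.

\begin{lemma}\label{lem:mod4}
If the boundaries of two compact almost complex $4$-manifolds $(Z,J)$ and $(Z',J')$ are
contactomorphic contact manifolds, then
$\chi(Z)+\sigma(Z)\equiv\chi(Z')+\sigma(Z')\pmod 4$.
\end{lemma}

\begin{proof}
A contactomorphism preserves the orientations of the $3$-manifolds. Replacing $J'$ by
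$-J'$ preserves the orientation of $Z'$ and reverses that of the plane field. So we may
assume that $Z$ and $Z'$ have the same boundary $(M,\xi)$. By Theorem~\ref{thm:cap},
there is an almost complex $W$ with boundary $(-M,\xi)$. Along $M$, the almost complex
structures of $Z$ and $W$ are both homotopic to one in which $\xi$ and an oriented
complementary plane bundle are complex line bundles. Hence $Z\cup_M W$ is almost
complex, and so is $Z'\cup_M W$.

A closed almost complex $4$-manifold satisfies $c_1^2=2\chi+3\sigma$. It also satisfies
$c_1^2\equiv\sigma\pmod 8$, because $c_1$ is characteristic
\cite[Sections 1.2 and 1.4]{GS}. Thus it has $\chi+\sigma\equiv0\pmod4$. Since $\chi$
and $\sigma$ are additive under gluing along $M$, both sides of the asserted congruence
are $-\chi(W)-\sigma(W)$ modulo $4$.
\end{proof}

\subsection{Contact surgery}
Let $(M,\xi)$ be the result of contact surgery along an oriented Legendrian link
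$L_1\sqcup\dots\sqcup L_k$ in $(S^3,\xi_{st})$, with coefficients $e_i\in\{\pm1\}$.
Let $n$ be the number of coefficients equal to $+1$. The \emph{linking matrix} $Q$ has
entries $Q_{ii}=tb(L_i)+e_i$ and $Q_{ij}=lk(L_i,L_j)$ for $i\neq j$, and the
\emph{rotation vector} is $\br=(rot(L_1),\dots,rot(L_k))^T$. Attaching the
corresponding $2$-handles to $D^4$ gives a $4$-manifold $X$ with $\partial X=M$,
$\chi(X)=1+k$ and intersection form $Q$. The meridians identify $H_1(M)$ with
$\Z^k/Q\Z^k$.

\begin{theorem}[{\cite[Section 3]{DGS}}]\label{thm:dgs}
With this notation, the following statements hold.
\begin{enumerate}
\item $X\#n\CP^2$ carries an almost complex structure with boundary $(M,\xi)$.
\item The Euler class of $\xi$ is Poincar\'e dual to $[\br]\in\Z^k/Q\Z^k$.
\item If $\det Q\neq0$, then
$d_3(\xi)=\frac14\bigl(\br^TQ^{-1}\br-3\sigma(Q)-2(1+k)\bigr)+n$.
\end{enumerate}
\end{theorem}

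For (1), see Propositions 3.1 and 3.4 and Remark 3.3 of \cite{DGS}; Remark 3.5 there
covers components with $tb=0$. In (3), $d_3$ is Gompf's invariant of plane fields with
torsion Euler class \cite[Section 4]{Go}. It does not depend on the orientation of the
plane field, and it is preserved by contactomorphisms.

Rational surgeries are reduced to $(\pm1)$-surgeries by an algorithm of Ding, Geiges
and Stipsicz. We need only the shape of its output.

\begin{theorem}[{\cite{DG}, \cite[Section 1]{DGS}}]\label{thm:algorithm}
For each $\frac pq\neq0$ there are an integer $k\geq1$, signs $e_1,\dots,e_k$ and
integers $m_1,\dots,m_k\geq0$ with the following property. Given any Legendrian knot
$L$, let $L_1$ be $L$ stabilized $m_1$ times, and for $2\leq i\leq k$ let $L_i$ be a
Legendrian push-off of $L_{i-1}$ stabilized $m_i$ times. As the signs of the
stabilizations vary, contact surgery along $L_1\sqcup\dots\sqcup L_k$ with coefficients
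$e_1,\dots,e_k$ yields exactly the members of $L(\frac pq)$, up to contactomorphism.
\end{theorem}

\section{Classical invariants from any contact surgery}

Fix $\frac pq\neq0$ and the data $k,e_i,m_i$ of Theorem~\ref{thm:algorithm}. This also
fixes $n$. Put $\bu=(1,\dots,1)^T\in\Z^k$.

Let $L$ have $tb(L)=t$ and $rot(L)=r$, and orient each $L_i$ parallel to $L$. Then
$tb(L_i)=t-(m_1+\dots+m_i)$, and $lk(L_i,L_j)=tb(L_i)$ for $i<j$. So all the diagrams
for $L(\frac pq)$ have the same linking matrix
\begin{equation}\label{eq:Q}
Q(t)=A+t\,\bu\bu^T,
\end{equation}
where the symmetric integer matrix $A$ does not depend on $L$. Moreover, $rot(L_i)-r$ is
the sum of the signs of the stabilizations made in the first $i$ steps. So the rotation
vectors of these diagrams are
\begin{equation}\label{eq:r}
r\bu+\bx,\qquad \bx\in P,
\end{equation}
where the finite non-empty set $P\subset\Z^k$ does not depend on $L$. Reversing every
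stabilization shows that $P=-P$.

We write $\adj Q$ for the adjugate of $Q$, so that $Q\adj Q=(\adj Q)Q=(\det Q)I$.

\begin{lemma}\label{lem:det}
There is a sign $\varepsilon\in\{\pm1\}$ such that, for all $t$,
\[
\det Q(t)=\varepsilon(p+qt)\qquad\text{and}\qquad
\bu^T\bigl(\adj Q(t)\bigr)\bu=\varepsilon q.
\]
\end{lemma}

\begin{proof}
Every negative integer $t$ is the Thurston--Bennequin invariant of a Legendrian unknot.
For such $t$, the matrix $Q(t)$ presents the first homology $\Z/(p+qt)$ of a smooth
$\frac{p+qt}{q}$-surgery, so $\det Q(t)=\pm(p+qt)$. One sign $\varepsilon$ occurs for
infinitely many $t$. Since $\det Q(t)$ is a polynomial in $t$, the first formula
follows. Every $k\times k$ matrix $Q$ satisfies
$\det(Q+\bu\bu^T)=\det Q+\bu^T(\adj Q)\bu$, by multilinearity in the columns. Hence
\eqref{eq:Q} gives
$\bu^T(\adj Q(t))\bu=\det Q(t+1)-\det Q(t)=\varepsilon q$.
\end{proof}

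In the rest of the paper, $t=tb(L)$, $t'=tb(L')$, $r=rot(L)\geq0$ and
$r'=rot(L')\geq0$.

\subsection{The Thurston--Bennequin invariant}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(1)]
Comparing first homology groups gives $|p+qt|=|p+qt'|$. If this number is zero, then
$t=t'$. Otherwise $Q(t)$ and $Q(t')$ are non-singular. Let $b$ and $b'$ be their numbers
of negative eigenvalues. Theorem~\ref{thm:dgs}(1), applied to diagrams of the two
contactomorphic members, provides almost complex manifolds $Z=X\#n\CP^2$ and
$Z'=X'\#n\CP^2$ with
\begin{align*}
\chi(Z)+\sigma(Z)&=(1+k+n)+(k-2b+n),\\
\chi(Z')+\sigma(Z')&=(1+k+n)+(k-2b'+n).
\end{align*}
By Lemma~\ref{lem:mod4}, $b\equiv b'\pmod2$. Therefore $\det Q(t)$ and $\det Q(t')$ have
the same sign. By Lemma~\ref{lem:det}, so do $p+qt$ and $p+qt'$. Thus $p+qt=p+qt'$, and
$t=t'$.
\end{proof}

\subsection{The rotation number}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(2)]
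By part (1), the diagrams for $L(\frac pq)$ and $L'(\frac pq)$ all have the linking
matrix $Q=Q(t)$. Consider the quadratic form
\[
F(\bv)=\varepsilon\,\bv^T(\adj Q)\bv .
\]
We claim that $F(\br)=F(\br')$ whenever $\br$ and $\br'$ are the rotation vectors of two
of these diagrams that give contactomorphic manifolds. If $\det Q\neq0$, this follows
from Theorem~\ref{thm:dgs}(3), because $\adj Q=(\det Q)Q^{-1}$. If $\det Q=0$, then the
smooth slope is $0$ and $\Z^k/Q\Z^k\cong\Z$. The only automorphisms of this group are
$\pm1$, so Theorem~\ref{thm:dgs}(2) gives $\br'=\pm\br+Q\bw$ for some $\bw\in\Z^k$. The
claim then follows from $Q\adj Q=(\adj Q)Q=0$.

For $\rho\geq0$, let $g(\rho)=\max_{\bx\in P}F(\rho\bu+\bx)$. The claim, the hypothesis
and \eqref{eq:r} show that $g(r)=g(r')$. On the other hand, $F(\bu)=q$ by
Lemma~\ref{lem:det}. Pairing each $\bx\in P$ with $-\bx\in P$, we obtain
\[
g(\rho)=q\rho^2+\max_{\bx\in P}
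\Bigl(2\rho\,\bigl|\bu^T(\adj Q)\bx\bigr|+F(\bx)\Bigr).
\]
On $[0,\infty)$ the first summand is strictly increasing and the second is
non-decreasing. Hence $r=r'$.
\end{proof}

\subsection{Characterizing slopes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:classical} gives $t=t'$ and $r=r'$. In particular, both surgeries have
the smooth slope $s=\frac pq+t$. A contactomorphism between members of the two
collections is an orientation-preserving diffeomorphism $S^3_s(L)\to S^3_s(L')$. Since
$s$ characterizes the knot type of $L$, the two knots are smoothly isotopic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The first assertion is immediate from Theorem~\ref{thm:main}. For the second, Legendrian
unknots, trefoils and figure eight knots are classified by their knot type, $tb$ and
$rot$ \cite{EF,EH}, and these knot types are characterized by all rational slopes
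\cite{KMOS,OS}.
\end{proof}

\begin{remark}
Li and Zhang \cite{LZ} point out that, contrary to \cite[Example 1.9]{CEK}, contact
$(+6)$-surgeries along an unknot with $(tb,rot)=(-11,0)$ and along a right-handed trefoil
with $(tb,rot)=(-1,0)$ are not contactomorphic. By Theorem~\ref{thm:classical}(1), this
already follows from the fact that the Thurston--Bennequin invariants differ.
\end{remark}

\end{document}
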